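\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\newcommand{\Qxy}{[\forall x\,\exists y]}
\newcommand{\cmg}{(\cM_{[\mathrm{mg}]})}
\newcommand{\cdc}{(\cM_{[\mathrm{dc}]})}
\newcommand{\cL}{(\cM_{[\mathrm{L}]})}
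\newcommand{\cCar}{(\cM_{[\mathrm{C}]})}
\newcommand{\csC}{(\cM_{(\mathrm{sC})})}
\newcommand{\cone}{(\omega_{[1]})}
\newcommand{\caseR}{(\mathrm{R})}
\newcommand{\caseB}{(\mathrm{B})}
\newcommand{\caseI}{(\mathrm{B}_\infty)}

\title[Equality of ultradifferentiable classes without log-convexity]
{Equality of ultradifferentiable classes without log-convexity or isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ultradifferentiable classes; weight matrices; anisotropic weights; Cartan regularization; Carleman's problem; mixed growth indices}
\subjclass[2020]{primary 46E10; secondary 26E10, 26A12, 41A17}

\begin{document}

\begin{abstract}
We determine when an ultradifferentiable class given by a weight matrix coincides with one given by a matrix of weight functions. The two matrices may be unrelated and anisotropic, and no convexity is assumed. This extends a theorem of Jim\'enez-Garrido, Sanz and Schindl on isotropic log-convex matrices. Their two growth conditions must be supplemented by a third one, which compares the log-convex minorant with a multi-index version of Cartan's regularization. In the Beurling case the answer on bounded open sets differs from the answer on $\RR^d$. The proof rests on a solution of Carleman's inclusion problem in several variables for derivation closed targets. We also show that the mixed growth indices of the earlier theorem have to be modified, and we give a version that works.
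\end{abstract}

\maketitle

\section{Introduction}

The derivatives of an ultradifferentiable function are usually bounded either by a weight sequence $M$ or, following Braun, Meise and Taylor \cite{BMT}, by the Young conjugate of a weight function $\omega$. Each method gives classes of Roumieu type, written with braces, and of Beurling type, written with parentheses. Square brackets stand for one of the two types, fixed throughout a statement.

Bonet, Meise and Melikhov \cite{BMM} determined when $\cE_{[M]}=\cE_{[\omega]}$, under standard assumptions which include the log-convexity of $M$. The weight matrices $\cM=\{M^x:x>0\}$ of Rainer and Schindl \cite{RS} contain both methods. Schindl \cite{Sch16} then introduced classes defined by a matrix $\cW=\{\omega^x:x>0\}$ of weight functions, and gave sufficient conditions for $\cE_{[\cM]}=\cE_{[\omega_\cM]}$, where $\omega_\cM$ consists of the associated functions $\omega_{M^x}$. This leads to three problems.
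\begin{itemize}
\item[(P1)] Given $\cM$, $\cW$ and an open set $U$, when is $\cE_{[\cM]}(U)=\cE_{[\cW]}(U)$?
\item[(P2)] Given $\cM$, when does such a $\cW$ exist, and when can one take $\cW=\omega_\cM$?
\item[(P3)] Given $\cW$, when does such an $\cM$ exist?
\end{itemize}

The closest earlier result is due to Jim\'enez-Garrido, Sanz and Schindl \cite[Thm.~5.4]{JSS}. They assume that each $M^x$ is normalized, log-convex and isotropic, that is, it depends only on the total order of differentiation. They prove that $\cE_{[\cM]}$, $\cE_{[\omega_\cM]}$ and a certain intermediate class all coincide if and only if $\cM$ and $\cW=\omega_\cM$ satisfy
\begin{align*}
&\cmg && \Qxy\ \exists C\ \forall\alpha,\beta:\quad M^x_{\alpha+\beta}\le C^{|\alpha+\beta|+1}M^y_\alpha M^y_\beta,\\
&\cone && \Qxy\ \exists L\ \forall t:\quad \omega^y(2t)\le L\omega^x(t)+L.
\end{align*}
Here and below, \emph{$\Qxy$ means $\forall x>0\ \exists y>0$ in the Roumieu case and $\forall y>0\ \exists x>0$ in the Beurling case}. In \cite[Thm.~5.6]{JSS} they treat (P3) for one prescribed candidate $\cM$.

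Less is known outside this setting. An isotropic sequence may be replaced by its log-convex minorant $M^c$ if the class contains the real analytic functions \cite[Thm.~2.15]{RS}. For sequences indexed by multi-indices, $M^c$ was constructed by Boiti, Jornet, Oliaro and Schindl \cite{BJOS}, who used it to compare global classes of Gelfand--Shilov type given by log-convex matrices. Related inclusion theorems for global spaces are in \cite{BJOS2,Sch25}.

The aim of this paper is to solve (P1)--(P3) for sequences $(M^x_\alpha)_{\alpha\in\NN^d}$ and functions $\omega^x$ of $d$ variables, with no convexity, isotropy or analyticity assumption. Imposing the conditions of \cite{JSS} on the minorants is not enough, even for classes containing a non-quasianalytic Gevrey class (Example~\ref{ex2}). One also needs the sequence
\[
M^o_\alpha:=\sup_{t\ge\alpha}\ \min_{\beta\le t}\ t^{\alpha-\beta}M_\beta .
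\]
For $d=1$ this is the regularization with which Cartan and Mandelbrojt \cite{CM} solved Carleman's inclusion problem for Roumieu classes on a bounded open interval; see also \cite{Man,SchReg}. With $\wt M^x_\alpha:=x^{|\alpha|}M^x_\alpha$, we introduce the \emph{Cartan conditions}
\begin{align*}
&\cCar && \Qxy\ \exists C\ \forall\alpha:\quad (M^x)^o_\alpha\le C^{|\alpha|+1}(M^y)^c_\alpha,\\
&\csC && \forall y\ \exists x\ \exists C\ \forall\alpha:\quad (\wt M^x)^o_\alpha\le C\,(\wt M^y)^c_\alpha.
\end{align*}
They hold for every log-convex matrix. We distinguish three cases, each with its own Cartan condition:
\begin{center}
\begin{tabular}{llll}
$\caseR$ & Roumieu type, & $U$ any non-empty open set, & $(\cM_{\{\mathrm C\}})$;\\
$\caseB$ & Beurling type, & $U$ non-empty, open and bounded, & $\csC$;\\
$\caseI$ & Beurling type, & $U=\RR^d$, & $(\cM_{(\mathrm C)})$.
\end{tabular}
\end{center}
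In $\caseR$ and $\caseB$, equality on the single set $U$ turns out to be equivalent to equality of the locally convex spaces on all open sets.

Theorem~\ref{main} answers (P1) in each case. It shows that the two conditions of \cite{JSS} have separate roles.
\begin{itemize}
\item $\cE_{[\cM]}(U)$ is given by some matrix of weight functions if and only if the minorants satisfy $\cmg$ and the Cartan condition holds. For isotropic $\cM$ one can take $\omega_\cM$ if and only if, in addition, $\omega_\cM$ satisfies $\cone$ (Theorem~\ref{thmP2}).
\item For radial weights with the usual convexity, $\cE_{[\cW]}(U)$ is given by some weight matrix if and only if $\cone$ holds (Theorem~\ref{thmP3}).
\end{itemize}
For general weights, $\cone$ is replaced by the corresponding condition on the Young conjugates. The cases $\caseB$ and $\caseI$ differ already for a single sequence in one variable (Example~\ref{ex3}). For an individual unbounded set $U\ne\RR^d$ in the Beurling case we obtain a necessary and a sufficient condition, which agree for log-convex matrices but not in general (Remark~\ref{otherU}).

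The theorem in \cite{JSS} is also expressed through mixed growth indices. Example~\ref{exindex} shows that these index conditions, as stated in the arXiv version, do not imply equality of the classes. Proposition~\ref{indices} provides a replacement.

Section~\ref{sec2} contains the definitions. Section~\ref{sec3} treats $\cone$, $\cmg$ and the indices, largely by adapting arguments of \cite{RS,Sch16,JSS}. The analytic work is in Section~\ref{sec4}, where we prove a version of the Cartan--Mandelbrojt theorem for multi-index matrices of both types. The use of Chebyshev polynomials and of series of exponentials in such problems goes back to \cite{CM,Gorny}. The main results and the examples are in Section~\ref{sec5}.

\section{Weights and conditions}\label{sec2}

\subsection{General notation}
Let $\NN=\{0,1,2,\dots\}$ and $d\ge1$. Inequalities between vectors or sequences are meant entrywise. We write $|\alpha|=\alpha_1+\dots+\alpha_d$ for $\alpha\in\NN^d$, $\|t\|$ for the maximum norm, and $e_1,\dots,e_d$ for the unit vectors. The variable $t$ ranges over $[0,\infty)^d$, and $0^0=1$. Smooth functions are complex valued.

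\subsection{Weight sequences and their regularizations}
A \emph{weight sequence} is a family $M=(M_\alpha)_{\alpha\in\NN^d}$ of positive numbers with $M_0=1$ and $M_\alpha^{1/|\alpha|}\to\infty$ as $|\alpha|\to\infty$. This growth is no restriction for our problems, see Remark~\ref{growth}. We write $M\preceq N$ if $M_\alpha\le C^{|\alpha|+1}N_\alpha$ for some $C$ and all $\alpha$. The \emph{associated function} and its truncation are
\[
\omega_M(t):=\log\max_{\beta\in\NN^d}\frac{t^\beta}{M_\beta},\qquad
\tau_M(t):=\log\max_{\beta\in\NN^d,\ \beta\le t}\frac{t^\beta}{M_\beta}.
\]
The function $\omega_M$ is continuous, non-negative and nondecreasing in each variable. It vanishes at $0$, and $\log\|t\|=o(\omega_M(t))$ as $\|t\|\to\infty$. Put
\[
M^c_\alpha:=\sup_{t}t^\alpha e^{-\omega_M(t)},\qquad
M^o_\alpha:=\sup_{t\ge\alpha}t^\alpha e^{-\tau_M(t)}=\sup_{t\ge\alpha}\min_{\beta\le t}t^{\alpha-\beta}M_\beta .
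\]
A sequence is \emph{log-convex} if its logarithm is the restriction of a convex function on $[0,\infty)^d$. By \cite[Sect.~5]{BJOS}, $M^c$ is the largest log-convex minorant of $M$. The definitions show that $M^c$ is a weight sequence with $\omega_{M^c}=\omega_M$, that $M\le CN$ implies $M^c\le CN^c$ and $M^o\le CN^o$, and that $M\mapsto M^c$ commutes with multiplication by $h^{|\alpha|}$. The map $M\mapsto M^o$ does not have this last property.

We call $M$ \emph{isotropic} if $M_\alpha=m_{|\alpha|}$ for a weight sequence $m$ in one variable.

\begin{lemma}\label{reg}
\begin{itemize}
\item[$(i)$] Every weight sequence satisfies $M^c\le M^o\le M$.
\item[$(ii)$] If $M_\alpha=m_{|\alpha|}$, then $\omega_M(t)=\omega_m(\|t\|)$, $M^c_\alpha=m^c_{|\alpha|}$ and $M^o_\alpha\le m^o_{|\alpha|}$, with equality for $\alpha\in\NN e_1$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ The choice $\beta=\alpha$ gives $M^o\le M$. Let $t\in(0,\infty)^d$ and put $s_j:=\max\{t_j,\alpha_j\}$. If $\beta\le s$, then $\alpha_j\ge\beta_j$ whenever $s_j\ne t_j$. Hence
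$t^\alpha e^{-\omega_M(t)}\le t^{\alpha-\beta}M_\beta\le s^{\alpha-\beta}M_\beta$.
Take the minimum over $\beta\le s$, then the supremum over $t$, and use the continuity of $\omega_M$.

$(ii)$ The first two formulas are immediate. Let $t\ge\alpha\ne0$, $r:=\max\{\|t\|,|\alpha|\}$ and $k\in\NN$, $k\le r$. If $k\le|\alpha|$, choose $\beta\le\alpha$ with $|\beta|=k$. If $k>|\alpha|$, then $r=t_j$ for some $j$, and we choose $\beta=ke_j$. In both cases $\beta\le t$ and $t^{\alpha-\beta}M_\beta\le r^{|\alpha|-k}m_k$. So $t^\alpha e^{-\tau_M(t)}\le r^{|\alpha|}e^{-\tau_m(r)}\le m^o_{|\alpha|}$. For the equality take $t=re_1$.
\end{proof}

\subsection{Weight matrices}
A \emph{weight matrix} is a family $\cM=\{M^x:x>0\}$ of weight sequences with $M^x\le M^y$ for $x\le y$. A single sequence is regarded as a matrix with equal rows. The matrices $\cM^c$ and $\cM^o$ are formed row by row, and $\wt\cM$ has the rows $\wt M^x_\alpha=x^{|\alpha|}M^x_\alpha$. Thus $(\wt\cM)^c=\wt{\cM^c}$. We use the transitive relations
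\[
\cM[\preceq]\cN\ :\Longleftrightarrow\ \Qxy:\ M^x\preceq N^y,\qquad
\cM[\lesssim]\cN\ :\Longleftrightarrow\ \Qxy\ \exists C:\ M^x\le CN^y,
\]
and write $[\approx]$, respectively $[\simeq]$, if the relation holds in both directions. So $\cCar$ reads $\cM^o[\preceq]\cM^c$, and $\csC$ reads $(\wt\cM)^o(\lesssim)\wt{\cM^c}$. We need two more conditions from \cite{RS}:
\begin{align*}
&\cL && \Qxy\ \exists C\ \forall\alpha:\quad 2^{|\alpha|}M^x_\alpha\le CM^y_\alpha,\\
&\cdc && \Qxy\ \exists C\ \forall\alpha,j:\quad M^x_{\alpha+e_j}\le C^{|\alpha|+1}M^y_\alpha .
\end{align*}
Clearly $\cmg$ implies $\cdc$, both are invariant under $[\approx]$, and $\cL$ is invariant under $[\simeq]$.

\begin{lemma}\label{sat}
One has $\cN[\simeq]\wt\cM$ if and only if $\cN[\approx]\cM$ and $\cN$ satisfies $\cL$.
\end{lemma}

\begin{proof}
We have $\wt\cM[\approx]\cM$ and $2^{|\alpha|}\wt M^x_\alpha\le\wt M^{2x}_\alpha$, which gives the necessity. By iteration, $2$ may be replaced by any given constant in $\cL$. So if two matrices satisfying $\cL$ are related by $[\preceq]$, they are related by $[\lesssim]$: absorb the factor $C^{|\alpha|}$ into the larger matrix in the Roumieu case, and into the smaller one in the Beurling case.
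\end{proof}

\subsection{Weight functions and their matrices}
A \emph{weight function} is any $\omega:[0,\infty)^d\to[0,\infty)$ with $\omega(0)=0$ and $\log\|t\|=o(\omega(t))$ as $\|t\|\to\infty$. We call it \emph{classical} if it is a continuous nondecreasing function of $\|t\|$ which is convex in $\log\|t\|$, and we then view it as a function of one variable. For instance, $\omega_M$ is classical if $M$ is isotropic. We write $\sigma\sim\omega$ if $\sigma=O(\omega)$ and $\omega=O(\sigma)$ at infinity. As usual, $(\omega_1)$ means $\omega(2t)=O(\omega(t))$.

A \emph{weight function matrix} is a family $\cW=\{\omega^x:x>0\}$ of weight functions with $\omega^y\le\omega^x$ for $x\le y$. Put
\[
W^{x,l}_\alpha:=\sup_t t^\alpha e^{-\omega^x(t)/l}\quad(l>0),\qquad W^x:=W^{x,x},\qquad \Omega:=\{W^x:x>0\}.
\]
For the normalized weights of \cite{JSS} one has $W^{x,l}_\alpha=\exp(\frac1l\varphi^*_{\omega^x}(l|\alpha|))$. Each $W^{x,l}$ is a weight sequence, and it increases with $x$ and $l$. Since $\omega_{W^{x,l}}\le\omega^x/l$, we get $\Omega^c=\Omega$. Moreover $W^x_{\alpha+\beta}\le W^{2x}_\alpha W^{2x}_\beta$, so $\Omega$ always satisfies $\cmg$. For $\cW=\omega_\cM:=\{\omega_{M^x}:x>0\}$ we write $\Omega_\cM$ instead of $\Omega$.

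\subsection{Ultradifferentiable classes}
For a weight sequence $A$, a set $V$ and $h>0$ let
\[
\|f\|_{A,V,h}:=\sup_{u\in V,\ \alpha\in\NN^d}\frac{|\partial^\alpha f(u)|}{h^{|\alpha|}A_\alpha}.
\]
For open $V$, let $\cC_A(V)$ be the Banach space of smooth functions on $V$ with $\|f\|_{A,V,1}<\infty$. For a weight matrix $\cA$ and a non-empty open set $U\subseteq\RR^d$ put
\[
\cC_{\{\cA\}}(U):=\varprojlim_{V}\varinjlim_{x}\cC_{A^x}(V),\qquad
\cC_{(\cA)}(U):=\varprojlim_{V}\varprojlim_{x}\cC_{A^x}(V),
\]
where $V$ runs through the open sets $V\subset\subset U$. The relation $\cA[\lesssim]\cB$ gives a continuous inclusion $\cC_{[\cA]}(U)\subseteq\cC_{[\cB]}(U)$. We define
\[
\cE_{[\cM]}(U):=\cC_{[\wt\cM]}(U),\qquad \cE_{[\cW]}(U):=\cC_{[\Omega]}(U).
\]
The usual definitions employ the two-parameter families $h^{|\alpha|}M^x_\alpha$ and $W^{x,l}_\alpha$. The diagonals $h=x$ and $l=x$ are cofinal in both directions, so these are the usual spaces with their usual topologies.

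\section{The mixed $(\omega_1)$ and moderate growth conditions}\label{sec3}

We first relate the conditions on functions to conditions on sequences.

\begin{lemma}\label{om1}
If $\cW$ satisfies $\cone$, then $\Omega$ satisfies $\cL$. If all $\omega^x$ are classical, then $\omega_{W^x}\sim\omega^x$ for every $x$, and the converse holds too.
\end{lemma}

\begin{proof}
If $\omega^y(2t)\le L\omega^x(t)+L$, then for all $l>0$
\[
W^{y,Ll}_\alpha=\sup_t(2t)^\alpha e^{-\omega^y(2t)/(Ll)}\ge e^{-1/l}2^{|\alpha|}W^{x,l}_\alpha .
\]
Take $l=x$ in the Roumieu case and $l=y/L$ in the Beurling case, and use the monotonicity in both indices.

The equivalence $\omega_{W^x}\sim\omega^x$ is known, cf.\ \cite[Lemma~5.7]{RS}; here is a proof. The function $\varphi(v):=\omega^x(e^v)/x$ is convex, nondecreasing and non-negative. Let $\xi$ be a subgradient at $s\ge0$ and $j:=\lfloor\xi\rfloor$. For $v\ge0$ we have $jv-\varphi(v)\le\xi s-\varphi(s)$, and for $v<0$ we have $jv-\varphi(v)\le0\le\xi s-\varphi(s)+\varphi(0)$. So $\log W^x_j\le\xi s-\varphi(s)+\varphi(0)$, and
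\[
\varphi(s)-s-\varphi(0)\le\omega_{W^x}(e^s)\le\varphi(s).
\]
Since $s=o(\varphi(s))$, the equivalence follows. Finally, $2^{j}W^x_j\le CW^y_j$ for all $j$ implies $\omega_{W^y}(2t)\le\omega_{W^x}(t)+\log C$, and therefore $\omega^y(2t)=O(\omega^x(t))$.
\end{proof}

\begin{lemma}\label{mg}
For a weight matrix $\cM$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $\cM^c$ satisfies $\cmg$.
\item[$(ii)$] $\Qxy\ \exists H\ \forall t:\ 2\omega_{M^y}(t)\le\omega_{M^x}(Ht)+H$.
\item[$(iii)$] $\Omega_\cM[\approx]\cM^c$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)\Rightarrow(ii)$ Take the supremum over $\alpha$ and $\beta$ in
\[
\frac{t^\alpha}{(M^y)^c_\alpha}\cdot\frac{t^\beta}{(M^y)^c_\beta}\le C\,\frac{(Ct)^{\alpha+\beta}}{(M^x)^c_{\alpha+\beta}}.
\]

$(ii)\Rightarrow(iii)$ Iteration gives, for each $\lambda\ge1$,
\begin{equation}\label{iter}
\Qxy\ \exists H\ \forall t:\quad\lambda\,\omega_{M^y}(t)\le\omega_{M^x}(Ht)+H.
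\end{equation}
Let $W^x$ be the rows of $\Omega_\cM$. In the Roumieu case let $x\ge1$. Then $(M^x)^c\le W^x$, and \eqref{iter} with $\lambda=x$ gives $W^x_\alpha\le e^{H}H^{|\alpha|}(M^y)^c_\alpha$. In the Beurling case let $y\le1$. Then $W^y\le(M^y)^c$, and \eqref{iter} with $\lambda=1/y$ gives $(M^x)^c_\alpha\le e^HH^{|\alpha|}W^y_\alpha$.

$(iii)\Rightarrow(i)$ This holds because $\Omega_\cM$ satisfies $\cmg$.
\end{proof}

\subsection{Mixed growth indices}
For classical weight functions $\sigma$ and $\omega$, the indices of \cite{JSS} are
\begin{align*}
\alpha(\sigma,\omega)&:=\inf\Big\{a>0:\ \exists K>1:\ \limsup_{t\to\infty}\frac{\omega(Kt)}{\sigma(t)}<K^a\Big\},\\
\beta(\omega,\sigma)&:=\sup\Big\{b>0:\ \exists K>1:\ \liminf_{t\to\infty}\frac{\sigma(Kt)}{\omega(t)}>K^b\Big\},
\end{align*}
with $\inf\emptyset=\infty$ and $\sup\emptyset=0$. When such inequalities are iterated along a matrix, the successive values of $K$ or $K^b$ may have a bounded product. This has the following effect.

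\begin{example}\label{exindex}
Let $d=1$, let $\lambda:(0,\infty)\to(0,\infty)$ be strictly increasing, and put $M^x_j:=e^{\lambda(x)j^2}$. These sequences are normalized and log-convex, and $\omega_{M^x}(t)=(\log t)^2/(4\lambda(x))+O(1)$ as $t\to\infty$. Hence, for all $x<y$,
\[
\alpha(\omega_{M^x},\omega_{M^y})=0,\qquad\beta(\omega_{M^y},\omega_{M^x})=\infty .
\]
So assertion $(iv)$ of \cite[Thm.~5.4]{JSS} holds for both types, whatever $\lambda$ is. But $\cmg$ is equivalent to $\Qxy:2\lambda(x)\le\lambda(y)$. This is true for $\lambda(x)=x$ and false, for both types, for $\lambda(x)=1+x/(1+x)$. Thus $(iv)$ does not imply $(i)$ in that theorem. The equivalence of its assertions $(i)$ and $(ii)$, quoted in the introduction, is not affected.
\end{example}

Define $\alpha_*(\sigma,\omega)$ like $\alpha(\sigma,\omega)$, but with $K\ge2$, and define $\beta_*(\omega,\sigma)$ like $\beta(\omega,\sigma)$, but with $K^b\ge2$. If $\sigma=\omega$, one may replace $K$ by its powers. So the indices of a single function, studied in \cite{index}, remain unchanged.

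\begin{proposition}\label{indices}
\begin{itemize}
\item[$(i)$] A matrix $\cW$ of classical weight functions satisfies $\cone$ if and only if $\Qxy:\alpha_*(\omega^x,\omega^y)<\infty$.
\item[$(ii)$] If $\cM$ is isotropic, then $\cM^c$ satisfies $\cmg$ if and only if $\Qxy:\beta_*(\omega_{M^y},\omega_{M^x})>0$.
\end{itemize}
\end{proposition}

\begin{proof}
By monotonicity, $\alpha_*(\sigma,\omega)<\infty$ means $\omega(2t)=O(\sigma(t))$. This gives $(i)$. Next, $\beta_*(\omega,\sigma)>0$ means that $\liminf\sigma(Kt)/\omega(t)>2$ for some $K>1$. So the index condition in $(ii)$ implies Lemma~\ref{mg}$(ii)$, and it follows from \eqref{iter} with $\lambda=3$.
\end{proof}

\section{The Cartan conditions}\label{sec4}

We show that $M^o$ measures how large the derivatives of a function in the class of $M$ can be at an interior point.

\subsection{An upper estimate}
For a sequence $A$ put $A^+_\alpha:=\max\{A_{\alpha+\zeta}:\zeta\in\{0,2\}^d\}$.

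\begin{proposition}\label{upper}
Let $A$ be a weight sequence, let $\delta>0$, and let $f$ be smooth near the cube $Q=u+[-\delta,\delta]^d$. Then for all $\alpha\in\NN^d$
\[
|\partial^\alpha f(u)|\le6^d\,\delta^{-|\alpha|}\,(A^o)^+_\alpha\,\|f\|_{A,Q,1/(e\delta)} .
\]
\end{proposition}

\begin{proof}
We may assume that the norm on the right is $1$. Then $F(v):=f(u+\delta v)$ satisfies $|\partial^\beta F|\le e^{-|\beta|}A_\beta$ on $[-1,1]^d$. For $n\in\NN^d$ let
\[
a_n(F):=\pi^{-d}\int_{[0,\pi]^d}F(\cos\theta_1,\dots,\cos\theta_d)\prod_{j=1}^d\cos(n_j\theta_j)\,d\theta .
\]
If $n_j\ge1$, integration by parts gives
\[
a_n(F)=\frac{a_{n-e_j}(\partial_jF)-a_{n+e_j}(\partial_jF)}{2n_j}.
\]
By induction on $|\beta|$ we get $|a_n(F)|\le\frac{(n-\beta)!}{n!}\sup|\partial^\beta F|$ for all $\beta\le n$. For integers $1\le k\le m$ one has $m!/(m-k)!\ge(m!)^{k/m}\ge(m/e)^k$. Therefore $|a_n(F)|\le A_\beta/n^\beta$ for all $\beta\le n$, that is,
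\begin{equation}\label{coef}
|a_n(F)|\le e^{-\tau_A(n)}.
\end{equation}

Let $T_m$ be the Chebyshev polynomial of degree $m$. The Fourier cosine expansion reads
\[
F(v)=\sum_{n\in\NN^d}2^{\#\{j:\,n_j>0\}}a_n(F)\prod_{j=1}^dT_{n_j}(v_j).
\]
By \eqref{coef} the coefficients decay faster than any power of $\|n\|$, and Markov's inequality gives $|T_m^{(k)}|\le m^{2k}$ on $[-1,1]$. So the series may be differentiated term by term. The equation $(1-v^2)T_m''-vT_m'+m^2T_m=0$ yields $T_m^{(k+2)}(0)=(k^2-m^2)T_m^{(k)}(0)$. As $|T_m(0)|\le1$ and $|T_m'(0)|\le m$, we obtain $|T_m^{(k)}(0)|\le m^k$ for $k\le m$. Higher derivatives vanish. Thus
\[
\delta^{|\alpha|}|\partial^\alpha f(u)|\le2^d\sum_{n\ge\alpha}n^\alpha e^{-\tau_A(n)} .
\]
Given $n\ge\alpha$, let $\zeta_j(n):=2$ if $n_j\ge\alpha_j+2$, and $\zeta_j(n):=0$ otherwise. Then $\alpha+\zeta(n)\le n$, so
$n^\alpha e^{-\tau_A(n)}\le n^{-\zeta(n)}A^o_{\alpha+\zeta(n)}$.
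It remains to note that $\sum_{n\ge\alpha}n^{-\zeta(n)}\le(2+\sum_{m\ge2}m^{-2})^d\le3^d$.
\end{proof}

\subsection{Lower estimates}
We need functions which behave like $e^{it\cdot u}$ near the origin, but whose derivatives of order $\beta\not\le t$ vanish. Put
\[
p_r(v):=\sum_{0\le k\le r}\frac{(irv)^k}{k!}\quad(r\ge0),\qquad P_t(u):=\prod_{j=1}^dp_{t_j}(u_j).
\]

\begin{lemma}\label{poly}
If $\beta\not\le t$, then $\partial^\beta P_t=0$. If $\beta\le t$, then $\partial^\beta P_t(0)=i^{|\beta|}t^\beta$, and $|\partial^\beta P_t(u)|\le2^{d+|\beta|}t^\beta$ for $\|u\|\le1/6$.
\end{lemma}

\begin{proof}
Only the estimate needs a proof, and we may take $d=1$. For $k\le r$ we have $p_r^{(k)}(v)=(ir)^kS$, where $S=\sum_{j=0}^m(irv)^j/j!$ and $m=\lfloor r\rfloor-k$. Let $|v|\le1/6$. If $k\ge r/2$, then $|S|\le e^{r/6}\le e^{k/3}\le2^k$. If $k<r/2$, then $m+1>r/2$, and Taylor's formula gives
\[
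|S-e^{irv}|\le\frac{|rv|^{m+1}}{(m+1)!}\le\Big(\frac{er}{6(m+1)}\Big)^{m+1}\le1 .
\]
So $|S|\le2$ in this case.
\end{proof}

\begin{proposition}\label{lower}
Let $U\subseteq\RR^d$ be non-empty and open, and let $\cA,\cB,\cM,\cN$ be weight matrices.
\begin{itemize}
\item[$(i)$] If $\cC_{[\cA]}(U)\subseteq\cC_{[\cB]}(U)$, then $\cA^c[\lesssim]\cB$.
\item[$(ii)$] If $\cE_{[\cM]}(U)\subseteq\cE_{[\cN]}(U)$, then $\cM^o[\preceq]\cN$.
\item[$(iii)$] If $U$ is bounded and $\cE_{(\cM)}(U)\subseteq\cE_{(\cN)}(U)$, then $(\wt\cM)^o(\lesssim)\wt\cN$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume $0\in U$. In $(ii)$ and $(iii)$ put $\cA:=\wt\cM$ and $\cB:=\wt\cN$. We argue by contradiction. If a statement beginning with $\Qxy$ is false, then its inequality fails for all pairs $(x_k,y_k)$, $k\ge1$, where
\[
(x_k,y_k)=(x,k)\ \text{ (Roumieu case)},\qquad(x_k,y_k)=(1/k,y)\ \text{ (Beurling case)},
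\]
for some fixed $x$, respectively $y$. In each part we construct multi-indices $\alpha_k$ and functions $g_k$, each an exponential or a polynomial, with these properties:
\begin{itemize}
\item[(a)] $i^{-|\alpha|}\partial^\alpha g_k(0)\ge0$ for all $\alpha$.
\item[(b)] For every $V\subset\subset U$ we have $\|g_k\|_{A^x,V,1}\le2^d$ for all large $k$. Here $x$ is the fixed index in the Roumieu case, and is arbitrary in the Beurling case.
\item[(c)] $|\partial^{\alpha_k}g_k(0)|\ge4^kB^{y_k/\rho}_{\alpha_k}$, with $\rho\ge1$ independent of $k$.
\end{itemize}
Exponentials and polynomials belong to every $\cC_{A^x}(V)$. So (b) shows that $f:=\sum_k2^{-k}g_k$ lies in $\cC_{[\cA]}(U)$. By (a) and (c) we have $|\partial^{\alpha_k}f(0)|\ge2^kB^{y_k/\rho}_{\alpha_k}$ for all $k$. Hence $f\notin\cC_{[\cB]}(U)$, a contradiction.

$(i)$ Choose $\alpha_k$ and $t_k$ such that $c_kt_k^{\alpha_k}>4^kB^{y_k}_{\alpha_k}$, where $c_k:=\exp(-\omega_{A^{x_k}}(t_k))$. The function $g_k(u):=c_ke^{it_k\cdot u}$ satisfies $|\partial^\beta g_k|\le A^{x_k}_\beta$ on $\RR^d$. This gives (a)--(c) with $\rho=1$.

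$(ii)$ Since $\cB[\approx]\cN$, we assume that $\cM^o[\preceq]\cB$ fails. Choose $\alpha_k$ and $t_k\ge\alpha_k$ such that
\[
c_kt_k^{\alpha_k}>4^kk^{|\alpha_k|}B^{y_k}_{\alpha_k},\qquad\text{where }c_k:=\exp(-\tau_{M^{x_k}}(t_k)).
\]
Put $g_k(u):=c_kP_{t_k}(u/k)$. By Lemma~\ref{poly}, (a) and (c) hold with $\rho=1$, and $|\partial^\beta g_k(u)|\le2^d(2/k)^{|\beta|}M^{x_k}_\beta$ for all $\beta$ and $\|u\|\le k/6$. This gives (b).

$(iii)$ Take $\rho\ge2$ with $U\subseteq[-\rho/6,\rho/6]^d$. Choose $\alpha_k$ and $t_k\ge\alpha_k$ such that $c_kt_k^{\alpha_k}>4^kB^{y}_{\alpha_k}$, where $c_k:=\exp(-\tau_{A^{1/k}}(t_k))$. Put $g_k(u):=c_kP_{t_k}(u/\rho)$. Lemma~\ref{poly} gives (a), and also $|\partial^\beta g_k|\le2^dA^{1/k}_\beta$ on $U$, hence (b). Property (c) follows from $\rho^{-|\alpha|}B^y_\alpha\ge B^{y/\rho}_\alpha$.
\end{proof}

\begin{remark}\label{growth}
The proof of $(i)$ does not use the growth of $\cB$. So if a class $\cE_{[\cM]}(U)$, defined by an increasing family of arbitrary positive sequences, contains some $\cE_{[\cW]}(U)$, then $(M^x_\alpha)^{1/|\alpha|}\to\infty$ for all large $x$ in the Roumieu case, and for all $x$ in the Beurling case.
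\end{remark}

\subsection{Carleman's problem in several variables}

\begin{theorem}\label{carleman}
Let $\cM$ and $\cN$ be weight matrices, and let $\cN$ satisfy $\cdc$.
\begin{itemize}
\item[$(I)$] In the cases $\caseR$ and $\caseI$, one has $\cE_{[\cM]}(U)\subseteq\cE_{[\cN]}(U)$ if and only if $\cM^o[\preceq]\cN$.
\item[$(II)$] In the case $\caseB$, one has $\cE_{(\cM)}(U)\subseteq\cE_{(\cN)}(U)$ if and only if $(\wt\cM)^o(\lesssim)\wt\cN$.
\end{itemize}
The inclusion is then continuous. In the cases $\caseR$ and $\caseB$ it then holds, continuously, on every open set.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{lower}. For sufficiency fix $V\subset\subset U$. Below, $V'\subset\subset U$ is open and contains $V+[-\delta,\delta]^d$. Applying $\cdc$ at most $2d$ times gives
\begin{equation}\label{plus}
\Qxy\ \exists C\ \forall\alpha:\quad(N^x)^+_\alpha\le C^{|\alpha|+1}N^y_\alpha ,
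\end{equation}
and the same is true for $\wt\cN$.

$(I)$ By $\cM^o[\preceq]\cN$, \eqref{plus} and Proposition~\ref{upper},
\[
\Qxy\ \exists C:\quad\|f\|_{N^y,V,C/\delta}\le6^dC\,\|f\|_{M^x,V',1/(e\delta)},
\]
where $C$ does not depend on $\delta$. In the case $\caseR$, fix $V'\supset\supset V$. For a given $x$, take $\delta$ so small that also $1/(e\delta)\ge x$. Then restriction maps $\cC_{\wt M^x}(V')$ continuously into $\cC_{\wt N^z}(V)$, where $z=\max\{y,C/\delta\}$. In the case $\caseI$, any $\delta$ is allowed. For a given $y$ take $\delta=C/y$. Then $\|f\|_{\wt N^y,V,1}$ is bounded by a continuous seminorm of $\cE_{(\cM)}(\RR^d)$.

$(II)$ Let $U$ be any open set, and fix $\delta$ and $V'$. Given $y$, choose $x_1$ and $C$ as in \eqref{plus} for $\wt\cN$, and put $x_2:=x_1\min\{1,\delta/C\}$. Then $(\wt N^{x_2})^+_\alpha\le C\delta^{|\alpha|}\wt N^y_\alpha$. By hypothesis $(\wt M^x)^o\le C'\wt N^{x_2}$ for some $x$ and $C'$. Proposition~\ref{upper} with $A=\wt M^x$ now yields
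\[
\|f\|_{\wt N^y,V,1}\le6^dCC'\,\|f\|_{M^x,V',x/(e\delta)}.\qedhere
\]
\end{proof}

\begin{remark}\label{auto}
By Lemma~\ref{reg}, all Cartan conditions hold if $\cM$ is log-convex, and for isotropic $\cM$ they may be checked in dimension one.

They also hold for isotropic matrices of at least analytic growth, in agreement with \cite[Thm.~2.15]{RS}. Indeed, let $d=1$ and $A_j\ge c(2j)^j$. For large $t$ and $j>t$ we have $t^j/A_j\le1$, so $\tau_A(t)=\omega_A(t)$. Hence $A^o_j=A^c_j$ for large $j$. If $(j^j)_j\preceq M^z$ for some $z$, this applies to $\wt M^x\ge M^x$ for large $x$ and gives $(\cM_{\{\mathrm C\}})$. If $(M^x_j)^{1/j}/j\to\infty$ for all $x$, it applies to all $M^x$ and $\wt M^x$ and gives both Beurling conditions.
\end{remark}

\section{Consequences for ultradifferentiable classes}\label{sec5}

\subsection{Comparison of two arbitrary matrices}
We can now solve (P1).

\begin{theorem}\label{main}
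Let $\cM$ be a weight matrix, and let $\cW$ be a weight function matrix with associated matrix $\Omega$. In each of the cases $\caseR$, $\caseB$, $\caseI$ the following are equivalent:
\begin{itemize}
\item[$(i)$] $\cE_{[\cM]}(U)=\cE_{[\cW]}(U)$ as sets.
\item[$(ii)$] $\cE_{[\cM]}(U)=\cE_{[\cW]}(U)$ as locally convex spaces.
\item[$(iii)$] $\Omega[\approx]\cM^c$, the matrix $\Omega$ satisfies $\cL$, and $\cM$ satisfies the Cartan condition of the case.
\end{itemize}
In the cases $\caseR$ and $\caseB$, these assertions imply $(ii)$ for every open set.
\end{theorem}

\begin{proof}
By Lemma~\ref{sat}, the first two conditions in $(iii)$ together are equivalent to
\begin{equation}\label{key}
\Omega\,[\simeq]\,\wt{\cM^c}.
\end{equation}
Relation \eqref{key} has two consequences. First, $\cE_{[\cW]}=\cE_{[\cM^c]}$ as locally convex spaces on every open set. Second, $\cM^c$ inherits $\cmg$ from $\Omega$, and so it satisfies $\cdc$. Thus Theorem~\ref{carleman} applies to $\cN=\cM^c$.

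$(i)\Rightarrow(iii)$ Apply Proposition~\ref{lower}$(i)$ to both inclusions. Since $\Omega^c=\Omega$, we get $\Omega[\lesssim]\wt\cM$ and $\wt{\cM^c}[\lesssim]\Omega$. Passing to log-convex minorants in the first relation gives \eqref{key}. Hence $\cE_{[\cM]}(U)=\cE_{[\cM^c]}(U)$, and Theorem~\ref{carleman} gives the Cartan condition.

$(iii)\Rightarrow(ii)$ Theorem~\ref{carleman} gives a continuous inclusion $\cE_{[\cM]}(U)\subseteq\cE_{[\cM^c]}(U)$, on every open set in the cases $\caseR$ and $\caseB$. The opposite inclusion is continuous because $(M^x)^c\le M^x$.

$(ii)\Rightarrow(i)$ is trivial.
\end{proof}

\begin{remark}\label{otherU}
Let $U$ be any non-empty open set. The same proof, with Proposition~\ref{lower}$(ii)$, shows for both types that $(i)$ implies \eqref{key} and $\cCar$. In the Beurling case, \eqref{key} and $\csC$ imply $(ii)$. So for the matrices of Remark~\ref{auto}, equality on any single open set is equivalent to \eqref{key}. If $(\cM_{(\mathrm C)})$ holds and $\csC$ fails, we do not determine on which unbounded sets $U\neq\RR^d$ equality holds.
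\end{remark}

\subsection{Classes defined by a weight matrix}
The next result solves (P2).

\begin{theorem}\label{thmP2}
Let $\cM$ be a weight matrix, and consider one of the cases $\caseR$, $\caseB$, $\caseI$.
\begin{itemize}
\item[$(I)$] The following are equivalent:
\begin{itemize}
\item[$(i)$] $\cE_{[\cM]}(U)=\cE_{[\cW]}(U)$ for some weight function matrix $\cW$.
\item[$(ii)$] This holds for $\omega^x(t)=\omega_{M^x}(t/x)$.
\item[$(iii)$] $\cM^c$ satisfies $\cmg$, and $\cM$ satisfies the Cartan condition of the case.
\end{itemize}
\item[$(II)$] One has $\cE_{[\cM]}(U)=\cE_{[\omega_\cM]}(U)$ if and only if $(I)(iii)$ holds and $\Omega_\cM$ satisfies $\cL$.
\item[$(III)$] If $\cM$ is isotropic, the following are equivalent:
\begin{itemize}
\item[$(i)$] $\cE_{[\cM]}(U)=\cE_{[\omega_\cM]}(U)$.
\item[$(ii)$] $(I)(iii)$ holds, and $\omega_\cM$ satisfies $\cone$.
\item[$(iii)$] The Cartan condition of the case holds, and
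\[
\Qxy:\ \beta_*(\omega_{M^y},\omega_{M^x})>0,\qquad\Qxy:\ \alpha_*(\omega_{M^x},\omega_{M^y})<\infty .
\]
\end{itemize}
\end{itemize}
Each equality may be read as one of sets or as one of locally convex spaces.
\end{theorem}

\begin{proof}
$(I)$ The implication $(i)\Rightarrow(iii)$ follows from Theorem~\ref{main}, because $\Omega$ satisfies $\cmg$. Assume $(iii)$. The matrix in $(ii)$ is $\omega_{\wt\cM}$. Since $(\wt\cM)^c[\approx]\cM^c$, Lemma~\ref{mg} applies to $\wt\cM$ and gives $\Omega_{\wt\cM}[\approx]\cM^c$. Moreover $\omega^{2x}(2t)\le\omega^x(t)$, so $\Omega_{\wt\cM}$ satisfies $\cL$ by Lemma~\ref{om1}. Theorem~\ref{main} gives $(ii)$, which implies $(i)$.

$(II)$ Combine Theorem~\ref{main} with Lemma~\ref{mg}.

$(III)$ Each $\omega_{M^x}$ is classical. Combine $(II)$ with Lemma~\ref{om1} and Proposition~\ref{indices}.
\end{proof}

For isotropic log-convex $\cM$ the Cartan conditions are automatic, and the intermediate class of \cite{JSS} is $\cE_{[\Omega_\cM]}$. So $(III)$ and Lemma~\ref{mg} give back the equivalence $(i)\Leftrightarrow(ii)$ of \cite[Thm.~5.4]{JSS}. In that setting the implication $(iii)\Rightarrow(ii)$ in $(I)$ is essentially \cite[Thm.~3.2]{Sch16}, applied to $\wt\cM$.

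We can also say when one weight function suffices. This extends the comparison theorem of \cite{BMM} to arbitrary isotropic matrices.

\begin{corollary}
Let $\cM$ be isotropic, and consider one of the three cases. There is a classical weight function $\omega$ with $\cE_{[\cM]}(U)=\cE_{[\omega]}(U)$ if and only if Theorem~\ref{thmP2}$(I)(iii)$ holds and there is $z>0$ with the following properties: $\omega_{M^z}$ satisfies $(\omega_1)$, and $\omega_{M^x}\sim\omega_{M^z}$ for all $x\ge z$ (Roumieu case), respectively all $x\le z$ (Beurling case). One can then take $\omega=\omega_{M^z}$.
\end{corollary}

\begin{proof}
Assume equality. Then Theorem~\ref{thmP2}$(I)(iii)$ holds. By Theorem~\ref{main} and Lemma~\ref{om1}, $\omega$ satisfies $(\omega_1)$ and $\Omega[\approx]\cM^c$. So for all large, respectively small, $x$ there are $l,l'$ with $W^l\preceq(M^x)^c\preceq W^{l'}$. Hence
\[
\omega_{W^{l'}}(t/C)-C\le\omega_{M^x}(t)\le\omega_{W^l}(Ct)+C
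\]
for some $C$. Lemma~\ref{om1} and $(\omega_1)$ give $\omega_{M^x}\sim\omega$.

Conversely, the conditions imply $\cone$ for $\omega_\cM$, so $\cE_{[\cM]}(U)=\cE_{[\omega_\cM]}(U)$. An inequality $\omega^y\le L\omega^x+L$ gives $W^{x,l}\le e^{1/l}W^{y,Ll}$. Therefore $\cE_{[\omega_\cM]}(U)=\cE_{[\omega_{M^z}]}(U)$.
\end{proof}

\subsection{Classes defined by a matrix of weight functions}
The answer to (P3) involves neither moderate growth nor the open set.

\begin{theorem}\label{thmP3}
Let $\cW$ be a weight function matrix and let $U$ be any non-empty open set. For each type the following are equivalent:
\begin{itemize}
\item[$(i)$] $\cE_{[\cW]}(U)=\cE_{[\cM]}(U)$ as sets, for some weight matrix $\cM$.
\item[$(ii)$] $\cE_{[\cW]}=\cE_{[\Omega]}$ as locally convex spaces on every open set.
\item[$(iii)$] $\Omega$ satisfies $\cL$.
\end{itemize}
If all $\omega^x$ are classical, these assertions are also equivalent to $\cone$, and to $\Qxy:\alpha_*(\omega^x,\omega^y)<\infty$.
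\end{theorem}

\begin{proof}
By Remark~\ref{otherU}, $(i)$ implies \eqref{key} and hence $(iii)$. By Lemma~\ref{sat}, $(iii)$ implies $\Omega[\simeq]\wt\Omega$ and hence $(ii)$. Clearly $(ii)$ implies $(i)$. For the last statement use Lemma~\ref{om1} and Proposition~\ref{indices}.
\end{proof}

\subsection{Examples}
In the first two examples, $M^c$ has moderate growth and $\omega_M$ satisfies $(\omega_1)$, but $M^o\not\preceq M^c$. By Remark~\ref{otherU}, for no open set $U$ and for neither type is $\cE_{[M]}(U)$ given by a weight function matrix. So the Cartan conditions cannot be dropped. We use the inequality $(p/r)^p\ge e^{-r}$ for $p\in\NN$ and $r>0$.

\begin{example}
Let $d=1$. Put $M_j:=j^{j/2}$ if $j$ is a power of $2$, and $M_j:=j^j$ otherwise. Interpolation between consecutive powers of $2$ gives $j^{j/2}\le M^c_j\le(2j)^{j/2}$. So $M^c$ has moderate growth and $\omega_M(t)\sim t^2$.

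Let $n\ge2$ be a power of $2$, let $j:=2n-1$, and let $b\le j$. If $b$ is not a power of $2$, then $j^{j-b}M_b\ge e^{-j}j^j$. Otherwise $b\le n$, and $j^{j-b}M_b\ge e^{-j}j^{j-n/2}$. Taking $t=j$ we obtain $M^o_j\ge e^{-j}j^{2j/3}$, so $M^o\not\preceq M^c$.
\end{example}

By Remark~\ref{auto}, an isotropic sequence with $M^o\not\preceq M^c$ cannot have at least analytic growth. Anisotropic sequences can.

\begin{example}\label{ex2}
Let $d=2$ and $s\ge1$. We lower the Gevrey sequence on the diagonal:
\[
M_{(p,q)}:=(p^pq^q)^s\quad(p\ne q),\qquad M_{(p,p)}:=p^{sp}.
\]
The sequence $G_{(p,q)}:=\max\{p^{sp},q^{sq}\}$ is a log-convex minorant of $M$. Interpolation between the axes and the diagonal shows that $M^c=G$. This sequence has moderate growth, and
$\omega_M(t)\sim(\max\{1,t_1\}\max\{1,t_2\})^{1/s}$
satisfies $(\omega_1)$. The class $\cE_{[M]}$ contains the Gevrey class of order $s/2$ and of the same type, which is non-quasianalytic for $s>2$.

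Let $n$ be so large that $\lambda:=(\log n)/s\ge2$. Put $\alpha:=(2n,n)$ and $t:=((\lambda n)^s,n)\ge\alpha$, and let $\beta=(p,q)\le t$. Then $q\le n$, and
\[
\frac{M_\beta}{t^\beta}\ge e^{-s\lambda n}e^{-n}=n^{-n}e^{-n}\quad(p\ne q),\qquad
\frac{M_\beta}{t^\beta}=\Big(\frac qn\Big)^{sq}\lambda^{-sq}n^{-q}\ge(e\lambda)^{-sn}n^{-n}\quad(p=q).
\]
Since $t^\alpha=(\lambda n)^{2sn}n^n$ and $M^c_\alpha=(2n)^{2sn}$, we get $M^o_\alpha/M^c_\alpha\ge(\lambda/(4e))^{sn}$. As $\lambda\to\infty$ with $n$, this shows $M^o\not\preceq M^c$.
\end{example}

The last example shows that in the Beurling case the answer depends on the open set.

\begin{example}\label{ex3}
Let $d=1$, $n_k:=(k!)^2$ and $b_k:=n_k/k$. Put $\mu_1:=1$,
\[
\mu_j:=\min\{j^2/n_{k-1},\,n_k\}\qquad(n_{k-1}<j\le n_k,\ k\ge2),
\]
and $G_j:=\mu_1\cdots\mu_j$. Then $\mu_j$ is nondecreasing and unbounded, and $\mu_j/j^2$ is nonincreasing. So $G$ is a log-convex weight sequence with $\mu_{2j}\le4\mu_j$. It follows that $G_{2j}\le16^jG_j^2$, and by log-convexity $G_{j+l}\le4^{j+l}G_jG_l$. Define
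\[
M_j:=j^jG_j\quad\text{if }b_k<j<n_k\text{ for some }k,\qquad M_j:=G_j\quad\text{otherwise}.
\]
Since $\mu_j=n_k$ for $b_k\le j\le n_k$, the sequence $\log G$ is affine on $[b_k,n_k]$. Hence $M^c=G$.

We also have $M^o=G$. By Lemma~\ref{reg} it is enough to bound $M^o_j$ from above for $b_k<j<n_k$. If $j\le t<n_k$, then $t^{j-b_k}M_{b_k}\le G_j$. If $t\ge n_k$, then $t^{j-n_k}M_{n_k}\le G_j$. Thus $\cCar$ holds for both types.

However, $\csC$ fails. Let $0<x\le1$, let $k\ge2$ be so large that $xb_k\ge1$, and put $j:=n_k-1$. For $b\le j$ we have
\[
j^{j-b}G_b\ge(j/n_k)^{j-b}G_j\ge e^{-1}G_j,\qquad x^bM_b/G_b\ge x^{b_k}.
\]
For $b>b_k$ the second inequality holds because $(xb)^b\ge1$. Taking $t=j$ gives $(\wt M^x)^o_j\ge e^{-1}x^{n_k/k}G_j$. This is not $O(2^{-j}G_j)$ as $k\to\infty$, so $\csC$ fails for $y=1/2$.

Let $\cW:=\{\omega_G(\cdot/x):x>0\}$. By Theorem~\ref{thmP2}, we have $\cE_{\{M\}}(U)=\cE_{\{\cW\}}(U)$ for every open $U\subseteq\RR$, and $\cE_{(M)}(\RR)=\cE_{(\cW)}(\RR)$. But if $U$ is bounded, then $\cE_{(M)}(U)$ is not the Beurling class of any weight function matrix.
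\end{example}

\end{document}
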